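\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zpb}{\overline{\mathbb{Z}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
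\newcommand{\cR}{\mathcal{R}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\br}{\bar{\rho}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sel}{Sel}

\title{Geometric lifts of Galois representations that are not odd}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct geometric $p$-adic lifts of mod $p$ Galois representations $\br\colon\Gamma_F\to G(k)$ that need not be odd. Suppose that $\br$ takes values in a parabolic subgroup with Levi quotient $M$. For $F$ totally real we show, under local and genericity hypotheses, that it is enough for the projection of $\br$ to $M$ to be odd for $M$. For Borel-valued representations, and for representations to $\GL_n$ with solvable image, we prove a local-global principle for geometric lifts over every number field, with no parity condition and no further condition on the image.
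\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field, $k$ a finite field of characteristic $p$, and $G$ a split connected reductive group over $\Z_p$. Fakhruddin, Khare and Patrikis \cite{FKP18} ask which continuous homomorphisms $\br\colon\Gamma_F\to G(k)$ have a $p$-adic lift that is \emph{geometric}, that is, finitely ramified and de Rham above $p$. Building on \cite{Ram}, \cite{KLR} and \cite{HR}, they construct one when $p$ is large and $\br$ is irreducible and \emph{odd}, subject to a multiplicity-one hypothesis and to local hypotheses. Odd means that $F$ is totally real and that every complex conjugation fixes a subspace of $\mathfrak g^{\mathrm{der}}$ whose dimension is that of the flag variety. In \cite{FKP21} they remove the multiplicity hypothesis and reduce the local hypotheses to the existence of local lifts. Many reducible odd representations are treated in \cite{FKP22}, and odd representations modulo $p^n$ in \cite{NP}.

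Oddness is common to all of these theorems, and it is a severe restriction. It excludes every field with a complex place, and it excludes $G=\GL_n$ for $n\geq3$. Without it, the methods just cited give lifts that are infinitely ramified or are not known to be de Rham; see \cite{FKP21} and \cite{CMQ}, and also the recent preprints \cite{X1}, \cite{X2} on lifting over general global fields. Some irreducible even representations have no geometric lift \cite{Cal}. For a reducible $\br$, however, one may look for a reducible lift, and then only the parity of its irreducible pieces should matter.

\begin{question}\label{question}
Let $P=N\rtimes M$ be a parabolic subgroup of $G$, let $\br\colon\Gamma_F\to P(k)$ be continuous, and let $\bar r$ be its projection to $M(k)$. If $\bar r$ has a geometric lift, does $\br$ have one?
\end{question}

For the Borel subgroup of $\GL_2$ a lift is supplied by Kummer theory, as observed by Khare \cite{Kh}. Two difficulties appear in higher rank. The group $N$ need not be abelian, so lifted extension classes must satisfy non-linear equations. Moreover, the mod $p$ extension classes form an infinite-dimensional space, of which a fixed lift of $\bar r$ will usually reach only a finite-dimensional part. The lift of $\bar r$ must therefore depend on $\br$.

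Our first result is the lifting theorem of Fakhruddin--Khare--Patrikis with oddness and irreducibility imposed only on $\bar r$. Let $\fp$ and $\fn$ be the Lie algebras of $P$ and $N$, and let $S$ be a finite set of places containing those above $p$ and $\infty$. A star denotes the Tate dual.

\begin{thmalph}\label{thmA}
Let $F$ be totally real, let $G$ have connected centre, and assume that $p$ and $[F(\mu_p):F]$ are large in terms of the root datum of $G$. Let $\br\colon\Gamma_{F,S}\to P(k)$ be continuous, with projection $\bar r$ to $M(k)$. Assume the following.
\begin{itemize}
\item[(A1)] As an $M$-valued representation, $\bar r$ is odd and $\bar r|_{\Gamma_{F(\mu_p)}}$ is absolutely irreducible.
\item[(A2)] The $\Fp[\Gamma_F]$-modules $\bar r(\fp)$ and $\bar r(\fp)^*$ have no common constituent.
\item[(A3)] $H^2(\Gamma_v,\bar r([\fn,\fn]))=0$ for every finite $v\in S$.
\item[(A4)] There are a geometric lift $\nu$ of $\bar r\bmod M^{\mathrm{der}}$ and, for every finite $v\in S$, a lift of $\br|_{\Gamma_v}$ to $P(\Zpb)$ whose projection $r_v$ to $M$ lifts $\nu|_{\Gamma_v}$ and is de Rham and Hodge--Tate regular for $M$ if $v\mid p$. Moreover $H^2(\Gamma_v,r_v(W))[1/p]=0$ for each irreducible $M$-summand $W$ of $\fn/[\fn,\fn]$ of dimension greater than one.
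\end{itemize}
Then $\br$ has a geometric lift $\rho\colon\Gamma_F\to P(\Zpb)$, and the Zariski closure of its image contains $N\rtimes M^{\mathrm{der}}$.
\end{thmalph}

When $\bar r$ has a lift with finite image we need no global hypothesis at all.

\begin{thmalph}\label{thmB}
Let $F$ be any number field. Suppose that $P$ is a Borel subgroup or that $G=\GL_n$, and that $p\geq5$ if $G$ is not simply laced. Let $\br\colon\Gamma_{F,S}\to P(k)$ be continuous. Let $r_0\colon\Gamma_{F,S}\to M(\Zpb)$ be a lift of $\bar r$ of the form $r_{\mathrm{fin}}\cdot(\omega\circ\kappa)$, where $r_{\mathrm{fin}}$ has finite image, $\kappa$ is the cyclotomic character, and $\omega$ is a central cocharacter of $M$ pairing to $1$ with each simple root in $N$. Suppose that for each $v\in S$ we are given a lift $\rho_v\colon\Gamma_v\to P(\Zpb)$ of $\br|_{\Gamma_v}$ that projects to $r_0|_{\Gamma_v}$.

Then $\br$ has a geometric lift $\rho\colon\Gamma_F\to P(\Zpb)$ such that
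\begin{itemize}
\item the projection of $\rho$ to $M$ is a twist of $r_0$ by a central character of finite order;
\item $\rho|_{\Gamma_v}$ is conjugate to $\rho_v$ for every $v\in S$;
\item the Zariski closure of the image of $\rho$ contains $N$.
\end{itemize}
\end{thmalph}

\begin{rmk}\mbox{}
\begin{itemize}
\item For $P=G$, Theorem \ref{thmA} is the existence statement of \cite[Theorem A]{FKP21}, which we use as an input. For $P\neq G$ it applies to many $\br$ that are not odd. For instance, $\br$ may be an $n$-dimensional representation whose constituents are characters and odd two-dimensional representations.
\item A lift $r_0$ as in Theorem \ref{thmB} exists for every Borel-valued $\br$ if $G$ has connected centre. By the Fong--Swan theorem it exists, after enlarging $k$, for every $\br\colon\Gamma_{F,S}\to\GL_n(k)$ with $p$-solvable image, taking $P$ minimal. Totally even representations, fields with complex places and (for $\GL_n$) the prime $p=2$ are all allowed.
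\item Some local hypothesis is needed. Proposition \ref{counter} gives a triangular representation $\Gamma_\Q\to\GL_3(\Fp)$ with no triangular geometric lift, and conjecturally with no geometric lift.
\item We have not been able to remove (A2) and (A3) from Theorem \ref{thmA}. We prove nothing about irreducible representations that are not odd, and our lifts have highly ramified coefficients.
\end{itemize}
\end{rmk}

Here is an outline of the proofs. We start from a lift $r_0$ of $\bar r$ and twist it twice by central characters of $p$-power order. The first twist has very large order. It places in the image a central element $z$ for which $z-1$ is almost invertible on $\fn$, so that many cohomology groups are killed by an element of very small valuation. In \S\ref{approx} we construct this twist together with a lift of $\br$ modulo a fractional power of $p$. For Theorem \ref{thmB} this is a split embedding problem, and Shafarevich's theorem solves it. For Theorem \ref{thmA} we use the doubling argument of Neukirch \cite{Neu} and of \cite{KLR}. The second twist has small order, and it makes the newly introduced ramification lift to characteristic zero.

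Two kinds of auxiliary primes then turn the approximate lift into an exact one. Those of \S\ref{kummer} are available along simple roots on which $r_0$ is cyclotomic up to finite order. They supply new deformations without imposing an equation on $r_0$, which is why no parity condition arises. Those of \S\ref{transverse} handle the other roots. At these primes the second twist changes the unramified local condition into a transverse one, an idea of Mazur and Rubin \cite{MR04}, \cite{MR18}. In both cases we bound the exponent of a dual Selmer group rather than annihilating it, and we give up some precision in return. This follows the relative deformation theory of \cite{FKP21}; a device of the same kind appears in \cite{X1}.

\subsection{Notation and conventions}
We write $\Gamma_v\supset I_v$ for decomposition and inertia groups. For finite $v\nmid p$, $q_v$ is the order of the residue field, $\sigma_v$ is a lift of arithmetic Frobenius, and $\tau_v$ generates the $p$-part of tame inertia. Sets denoted $S$ or $\Sigma$ contain the places above $p$ and $\infty$. The character $\kappa$ has Hodge--Tate weight $1$.

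The coefficient field $E$ is finite over $\Q_p$, with ring of integers $\cO$ and uniformizer $\varpi$, and $\val(p)=1$. For real $t>0$, $p^t$ denotes a generator of the ideal of elements of valuation at least $t$; exponents are tacitly rounded to the value group. For a group scheme $J$ we put $J(p^t)=\ker(J(\cO)\to J(\cO/p^t))$ and $\wh J=J(\varpi)$. We fix a closed embedding of $G$ in a general linear group. \emph{The letter $C$ denotes positive constants, not always the same, that depend only on $G$ and $p$.} We refer to the settings of the two theorems as Case A and Case B.

\section{Preliminaries}\label{prelim}

We may assume $N\neq1$. Fix a split maximal torus $T$ of $M$, let $Z$ be the maximal central torus of $M$, and fix a cocharacter $\lambda$ of $Z$ that is positive on the roots in $N$. The \emph{level} of such a root $\gamma$ is the sum of its coefficients at the simple roots outside $M$. Let $h$ be the largest level, and let $N_\gamma$ be the root group of $\gamma$.

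Write $\fn=\bigoplus_{\beta\in\cR}\fn_\beta$ for the decomposition under $Z$. The elements of $\cR$ of level one are called \emph{simple}. They are linearly independent, and every element of $\cR$ is a sum of them. Let $\cK$ be the set of all simple $\alpha$ in Case B, and the set of simple $\alpha$ with $\dim\fn_\alpha=1$ in Case A. In either case no proper multiple of $\alpha\in\cK$ lies in $\cR$, so $\fn_\alpha$ is identified with an abelian subgroup $N_\alpha$ of $N$.

Let $U\subset N$ be the normal subgroup corresponding to those $\beta$ in which some element of $\cK$ occurs, and let $\fu$ be its Lie algebra. Thus $U=N$ in Case B. Fix a central series $N=N^1\supset N^2\supset\cdots$ of normal subgroups of $P$ that passes through $U$ and has the $\fn_\beta$ as its successive quotients. We call these quotients \emph{layers}.

\begin{lemma}\label{generation}\mbox{}
\begin{enumerate}
\item The group generated by the $\wh N_\gamma$ with $\gamma$ of level one contains $N(\varpi^h)$. Its commutator subgroup contains all elements of $N(\varpi^h)$ whose level one coordinates vanish.
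\item An $\wh N$-stable $\cO$-submodule of $\fu$ containing $\fn_\alpha$ for all $\alpha\in\cK$ contains $\varpi^{h^2}\fu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Our assumptions on $p$ make the non-zero structure constants units, so $\fn$ is generated over $\cO$ by its level one part. By the commutator formula, $N(\cO)$ is generated by the root groups of level one, and its commutator subgroup is the product of the remaining root groups. Conjugating by the element of the adjoint torus that acts on level $j$ by $\varpi^j$ gives (1).

The element of $N_\gamma$ with coordinate $\varpi$ acts on $\fn$ as $1+\varpi\,\mathrm{ad}X_\gamma$, up to terms of higher level. Also $\fu$ is the ideal of $\fn$ generated by the $\fn_\alpha$. So the graded module of the submodule in (2), for the filtration by level, contains $\varpi^h\fu$. This gives (2).
\end{proof}

\begin{lemma}\label{conj}
There is a constant $C_0$, depending only on $G$, with the following property. Let $m\in M(\cO)$, and suppose that $c=\val\det(1-\Ad m\mid\fn)$ is finite. For each $u\in N(E)$ there is a unique $n(u)\in N(E)$ with $um=n(u)\,m\,n(u)^{-1}$. If $g\in M(p^t)$, then the entries of $n(u)\,g\,n(u)^{-1}-1$ are polynomials in the coordinates of $u$ whose coefficients have valuation at least $t-C_0c$.
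\end{lemma}

\begin{proof}
Let $x_i$ be the coordinates of $n$ in the $i$th layer. Those of $nmn^{-1}m^{-1}$ are $(1-\Ad m)x_i$ plus a polynomial in the earlier coordinates, of bounded degree and with coefficients in $\cO$. Solve these equations in turn.
\end{proof}

We use the following form of obstruction theory. Let $1\to V\to\widetilde J\to J\to1$ be an extension of profinite groups with $V$ a finite abelian $p$-group. Let $f\colon\Gamma_{F,\Sigma}\to J$ be a homomorphism, and let $f_v\colon\Gamma_v\to\widetilde J$ lift it for $v\in\Sigma$. A continuous set-theoretic lift $\tilde f$ gives a $2$-cocycle, which the cochains $\tilde ff_v^{-1}$ trivialize locally. We obtain a class in compactly supported $H^2$, which by Poitou--Tate duality \cite[Chapter 5]{Nek} is a functional
\begin{equation}\label{obs}
o\colon H^1(\Gamma_{F,\Sigma},V^*)\longrightarrow\Q_p/\Z_p .
\end{equation}
It vanishes if and only if $f$ has a lift whose restrictions are $V$-conjugate to the $f_v$. It is functorial in the extension. Changing $f_v$ by a cocycle changes $o$, up to sign, by the local pairing with that cocycle.

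\begin{lemma}\label{dR}
Let $v\mid p$, and let $\rho\colon\Gamma_v\to P(E)$ have projection $r$ to $M$. If $r$ is de Rham and the Hodge--Tate weights of $r(\fn)$ are positive, then $\rho$ is de Rham.
\end{lemma}

\begin{proof}
By Tate's calculation of the cohomology of $\mathbb C_p(j)$ \cite{Tate}, $H^1(\Gamma_v,B_{\mathrm{dR}}^+\otimes r(\fn_\beta))=0$ for each $\beta$. Arguing layer by layer, the cocycle $\rho r^{-1}$ becomes a coboundary in $N(B_{\mathrm{dR}}^+\otimes E)$. So $\rho$ and $r$ define isomorphic $B_{\mathrm{dR}}$-representations.
\end{proof}

\section{Local deformation theory}\label{local}

An \emph{extension} of a homomorphism $r$ to $M(\cO)$ is a homomorphism to $P(\cO)$, or to some $(P/N^i)(\cO)$, that projects to $r$. Put $A=C_0\dim\fn+3$.

\begin{defn}\label{types}
Let $v\nmid p$ be finite. We distinguish three types of homomorphism $r_v\colon\Gamma_v\to M(\cO)$. In the last two we require that $r_v$ factor through the quotient generated by $\sigma_v$ and $\tau_v$, and that $r_v(\tau_v)$ be an element of $Z(\cO)$ of $p$-power order on which no $\beta\in\cR$ is trivial.
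\begin{itemize}
\item \emph{Type (F), with constants $(c,t)$.} Neither $1$ nor $q_v$ is an eigenvalue of $r_v(\sigma_v)$ on $\fn$, we have $\val\det(1-r_v(\sigma_v)\mid\fn)\leq c$, and $r_v(I_v)\subset M(p^t)$ with $t>C_0c$.
\item \emph{Type (I).} We have $r_v(\sigma_v)\in M(p^A)$.
\item \emph{Type (R), with root $\gamma$ and constant $c$.} After conjugation by an element of $M(p)$, the element $m=r_v(\sigma_v)$ lies in $T(\cO)$, $\gamma(m)\equiv1\bmod p^2$, and $\val(\gamma'(m)-1)\leq c$ for all other roots $\gamma'$ in $N$.
\end{itemize}
\end{defn}

In each case $r_v(\fn)[1/p]$ has no cohomology, by local duality and the Euler characteristic formula. Hence every extension of $r_v$ is conjugate to $r_v$ under $N(E)$.

\begin{lemma}\label{param}
Let $r_v$ be of type (F) and put $g=\sigma_v$, or of type (I) and put $g=\tau_v$. Then $\rho\mapsto\rho(g)r_v(g)^{-1}$ is a bijection from the extensions of $r_v$ to $(P/N^i)(\cO)$ onto $(N/N^i)(\cO)$. Parameters that are congruent modulo an ideal give extensions that are congruent modulo that ideal. In type (F) we have $\rho(I_v)\equiv1\bmod p^{t-C_0c}$, and in type (I) we have $\rho(\sigma_v)\equiv1\bmod p$.
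\end{lemma}

\begin{proof}
The only possible extension with parameter $u$ is $n(u)\,r_v\,n(u)^{-1}$, where $n(u)$ is defined using $m=r_v(g)$. Apply Lemma \ref{conj} to the remaining generators. In type (I), note that $\val(1-\beta(r_v(\tau_v)))\leq1$.
\end{proof}

\begin{lemma}\label{extend}
Let $\rho_v$ be an extension of $r_v$ to $P(\cO)$, and let $\rho'$ be an extension to $(P/N^i)(\cO)$ that is congruent to $\rho_v$ modulo $p^t$.
\begin{enumerate}
\item Suppose that $r_v$ is of type (F) or (I), or that $v$ is any place with $H^2(\Gamma_v,\bar r_v([\fn,\fn]))=0$. Then $\rho'$ lifts to an extension to $P(\cO)$ that is congruent to $\rho_v$ modulo $p^t$.
\item Suppose that $r_v$ is of type (R) with constant $c$, and that $\rho_v=r_v$. Then the same holds modulo $p^{t-Cc}$, provided $t>Cc$.
\end{enumerate}
\end{lemma}

\begin{proof}
For types (F) and (I), lift the parameter. Under the hypothesis on $H^2$, lift one layer at a time. At a simple layer $\fn_\beta$, the group $P/N^{i+1}$ is the fibre product over $M$ of $P/N^i$ and $\fn_\beta\rtimes M$, and in the second factor we use $\rho_v$. At any other layer the obstruction lies in $H^2(\Gamma_v,p^tr_v(\fn_\beta))=0$.

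For (2), write $\rho'=nr_vn^{-1}$ with $n=n'n_\gamma$, where $n_\gamma\in N_\gamma(E)$ has coordinate $x$ and $n'$ is a product of elements of the other root groups. Take all coordinates in $N^i$ to be zero, and put $y=(1-\gamma(r_v(\tau_v)))x$. Since $1-\gamma(r_v(\tau_v))$ divides $1-\gamma(m)$, the homomorphism $nr_vn^{-1}$ is congruent to $r_v$ modulo any ideal containing $y$ and the coordinates of $n'$. We bound these quantities by induction on the layer. Suppose those in the earlier layers have valuation at least $t'$, where $0<t'\leq t$. Then the component $w$ of $n$ in the next layer satisfies $(1-r_v(g))w\equiv0\bmod p^{t'}$ for all $g$. Taking $g=\sigma_v$ for the roots $\gamma'\neq\gamma$, and $g=\tau_v$ for $\gamma$, shows that the new quantities have valuation at least $t'-c$. So $nr_vn^{-1}$, computed in $P$, is the required lift.
\end{proof}

\section{Constructing an approximate lift}\label{approx}

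\subsection{Choice of data}\label{data}
Fix $a$ with $p^a>\sum_{\beta\in\cR}\langle\beta,\lambda\rangle$, taking $a=1$ in Case A. Let $\xi$ be a root of unity of order $p^a$, and put $\delta=\val(\xi-1)$.

We first fix a lift $r_0\colon\Gamma_{F,S_0}\to M(\cO_0)$ of $\bar r$. Here $S_0\supset S$, and $\cO_0$ is the ring of integers of a $p$-adic field $E_0$, with uniformizer $\varpi_0$. We also fix, for $v\in S$, an extension $\rho_v\colon\Gamma_v\to P(\cO_0)$ of $r_0|_{\Gamma_v}$ that lifts $\br|_{\Gamma_v}$. In Case B these are given, with $S_0=S$.

In Case A we proceed as follows. For simple $\beta\notin\cK$, (A4) implies that $H^2(\Gamma_v,r_v(\fn_\beta))$ is finite, and that the class in $H^1(\Gamma_v,\bar r(\fn_\beta))$ defined by $\br$ lifts to $H^1(\Gamma_v,r_v(\fn_\beta))$. Both properties persist under a $p$-adically small change of $r_v$, because $H^2(\Gamma_v,W)/p^j=H^2(\Gamma_v,W/p^j)$ for any lattice $W$.

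Since $G$ has connected centre, cocharacters of $Z$ take arbitrary integer values on the simple elements of $\cR$. We may therefore twist $\nu$ and the $r_v$ by a residually trivial geometric $Z$-valued character in such a way that each $\fn_\alpha(-1)$, $\alpha\in\cK$, carries a character of order prime to $p$, while every other simple $\fn_\beta$ is twisted by $\kappa^{(p-1)p^j}$ for a large $j$. The two properties still hold, and the Hodge--Tate weights on $\fn$ are now positive. At places outside $S$ where $\nu$ ramifies, a central twist of an unramified lift of $\bar r$ lifts $\nu$.

We now apply \cite[Theorem A]{FKP21} and the remark following it. Given (A1) and these local lifts, there is a finite extension $E_1/\Q_p$ such that, over any finite extension $E_0/E_1$, $\bar r$ has a geometric lift $r_0$ with these properties:
\begin{itemize}
\item $r_0$ lifts $\nu$, and its image contains $\ker(M^{\mathrm{der}}(\cO_0)\to M^{\mathrm{der}}(\cO_0/\varpi_0))$;
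\item at finite $v\in S$, $r_0$ is as close as we wish to a strict conjugate of $r_v$, with the same Hodge--Tate cocharacters if $v\mid p$.
\end{itemize}
The extensions $\rho_v$ exist. Indeed, we have dealt with the simple layers outside $\cK$. For $\alpha\in\cK$ every class lifts, since $H^2(\Gamma_v,r_0(\fn_\alpha))$ is torsion-free. The remaining layers are unobstructed by (A3).

We take $E_0=E_1(\zeta_0)$, where $\zeta_0$ is a root of unity of large $p$-power order. Let $\epsilon$ be the sum of $\val(\zeta_0-1)$ and the valuation of the different of $E_0/\Q_p(\zeta_0)$. By \cite[\S3.2]{Tate}, $\epsilon$ tends to zero as the order grows. We assume that $\epsilon$ is sufficiently small in terms of $G$ and $p$.

In both cases put $E=E_0(\zeta)$, where $\zeta$ has order $p^b$, and set
\[
\theta=\val(\zeta-1),\qquad s=\delta/2\ \text{ in Case A},\qquad s=\min(\delta/2,\val\varpi_0)\ \text{ in Case B}.
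\]
We take $b$ so large that $C\theta<\min(s,\val\varpi_0)$ for each of the finitely many constants $C$ below. Note that $\val\varpi\leq\theta$. In Case A, $\cO$ is contained in the $\Z_p[\zeta]$-span of the inverse different of $E_0/\Q_p(\zeta_0)$, so
\begin{equation}\label{almost}
p^\epsilon\cO\subset\cO_0[\zeta].
\end{equation}

Let $e$ be an eigenvalue of $r_0(\sigma_v)$ on $\fn$ or on $\fn(-1)$. Then $\val(e-1)$ is either $0$ or at least $\val(\varpi_0)/\dim\fn$. Consequently, for any $\zeta'$ of order $p^b$,
\begin{equation}\label{generic}
r_0(\sigma_v)\lambda(\zeta')\ \text{ satisfies the conditions on Frobenius in type (F), with } c=C\theta .
\end{equation}
For $v\in S$ put $\chi_v=1$. For $v\in S_0\setminus S$, let $\chi_v$ be the unramified character with $\chi_v(\sigma_v)=\lambda(\zeta)$. Then $r_0\chi_v$ is of type (F), with $t=\val\varpi_0$. By Lemma \ref{param} it has an extension $\rho_v$ that lifts the unramified representation $\br|_{\Gamma_v}$.

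Consider the finite $p$-group
\[
H=\bigl(\wh N/N(p^s)\bigr)\rtimes Z[p^b],
\]
where $Z[p^b]$ is the $p^b$-torsion subgroup of $Z(\cO)$. Let $K$ be the extension of $F$ cut out by $\br$, by $r_0\bmod p^A$, and by the roots of unity of order $|H|$. Let $\cE$ be the group of triples
\[
(g,z,x)\in\Gal(K/F)\times Z[p^b]\times P(\cO/p^s)
\]
such that $x$ lifts $\br(g)$ and projects to $r_0(g)z$. It is an extension of $\Gal(K/F)$ by $H$. A homomorphism $\Gamma_F\to\cE$ over $\Gal(K/F)$ amounts to a character $\chi\colon\Gamma_F\to Z[p^b]$ together with a lift $\rho_1$ of $\br$ to $P(\cO/p^s)$ that projects to $r_0\chi$.

\begin{prop}\label{embed}
There is a surjection $(\chi,\rho_1)\colon\Gamma_F\to\cE$ over $\Gal(K/F)$ whose restriction to $\Gamma_v$ is $H$-conjugate to $(\chi_v,\rho_v)$ for all $v\in S_0$. Every other prime $q$ at which it ramifies splits completely in $K$ and has a Frobenius lift $\sigma_q$ in its kernel.
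\end{prop}

\subsection{Proof of Proposition \ref{embed} in Case B}
The map $\cO_0\to\cO/p^s$ factors through the residue field. Hence $g\mapsto(g,1,\br(g))$ splits $\cE$, and the local homomorphisms $(\chi_v,\rho_v)$ are given by this splitting.

We use Shafarevich's theorem in the following form \cite[(9.6.7)]{NSW}. Let $K'/F$ be finite Galois with group $\Delta$, and let $\widetilde H$ be a finite $p$-group on which $\Delta$ acts. Then there is a surjection $\Gamma_F\to\widetilde H\rtimes\Delta$ over $\Delta$, cutting out a field $L$, with two properties. The places above $p$ and $\infty$, and those ramified in $K'/F$, split completely in $L/K'$. Every prime ramified in $L/K'$ splits completely in $K'/F$, and its local extension in $L/F$ is totally ramified. (The theorem is stated there for quotients of free operator groups, and it passes to further quotients.)

Choose $K'\supset K$ ramified at all finite places of $S$, and let $\Delta$ act on $H$ through $\Gal(K/F)$. Let $S'$ consist of $S$ and the places ramified in $K'$. We must arrange that the solution agrees with the given splitting on $\Gamma_v$ for $v\in S'$. This is one more application of Shafarevich's shrinking device.

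For a large integer $m$, consider the product of copies of $H$ indexed by the subsets $J\subset\{1,\dots,m\}$, with projections $\pi_J$. For $j\leq m$ and $x\in H$, let $x^{(j)}$ have component $x$ if $j\in J$, and $1$ otherwise. These elements generate a $\Delta$-stable subgroup $\widetilde H$, which $\pi_J$ maps onto $H$ for $J\neq\emptyset$. Apply the theorem to $\widetilde H$. On the groups $\Gamma_v$, $v\in S'$, the $\widetilde H$-component of the solution takes at most $|S'||\Delta|$ values $w$.

In the group algebra $\Fp[H]$ we have $\pi_J(x^{(j)})=1+y_j^{p-1}(x-1)$, where $y\in\Fp^m$ is any vector with support $J$. The augmentation ideal is nilpotent. So each $\pi_J(w)-1$ is a polynomial in $y$ without constant term, of degree bounded independently of $m$. By the Chevalley--Warning theorem, for large $m$ there is $J\neq\emptyset$ with $\pi_J(w)=1$ for all $w$. Composing the solution with $\pi_J$ proves the proposition. \qed

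\subsection{Proof of Proposition \ref{embed} in Case A}
Put $K_0=F(\bar r,\mu_p)$. By (A1) and the Borel--Tits theorem, $\Gal(K_0/F)$ has no non-trivial normal $p$-subgroup. Guralnick \cite[Theorem A]{Gur} shows that a faithful module of dimension at most $p-2$ for such a group is semisimple. Adding a faithful module of bounded dimension, we see that all $k[\Gal(K_0/F)]$-modules of dimension at most $\dim G+1$ are semisimple. Hence $H^1(K_0/F,Y^*)=0$ for every $\Fp[\Gamma_F]$-constituent $Y$ of $\bar r(\fp)$.

Call a finite Galois extension $L/F$ containing $K$ \emph{admissible} if $\Gal(L/K_0)$ is a $p$-group whose $\Gamma_F$-chief factors are constituents of $\bar r(\fp)$. The trivial module is such a constituent, so $K$ is admissible. So is the field cut out by any homomorphism over $\Gal(K/F)$ to a quotient of $\cE$. By (A2) and inflation-restriction,
\begin{equation}\label{vanish}
H^1(L/F,Y^*)=0\quad\text{for $L$ admissible and $Y$ a constituent of }\bar r(\fp).
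\end{equation}
The next lemma is the doubling argument of \cite{KLR}, in the easy case of a simple module.

\begin{lemma}\label{doubling}
Let $L$ and $Y$ be as in \eqref{vanish}, let $\Sigma$ contain the places ramified in $L$, and let $y_v\in H^1(\Gamma_v,Y)$ for $v\in\Sigma$. There is a class $f\in H^1(\Gamma_F,Y)$ with these restrictions such that every prime $q\notin\Sigma$ at which $f$ ramifies splits completely in $L$ and has $f(\sigma_q)=0$ for some Frobenius lift $\sigma_q$.
\end{lemma}

\begin{proof}
Enlarge $\Sigma$, setting $y_v=0$ at the new places, so that the classes in $\Sha^1_\Sigma(Y)$ are trivial at all places. We work with primes $q$ split in $L$, each with a chosen prime of $L$ above it, and we normalize $\tau_q$ by a fixed $p$th root of unity. Up to a fixed sign, the local pairing of a class $\phi$ with an unramified class $\psi$ is then $\langle\phi(\tau_q),\psi(\sigma_q)\rangle$ \cite[\S3.1]{FKP18}.

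Let $\mathbb F=\End_{\Gamma_F}(Y)$ and $X=H^1(\Gamma_{F,\Sigma},Y^*)$, and fix $x\in Y\setminus\{0\}$. By \eqref{vanish} and the simplicity of $Y^*$, the evaluation map $\Gamma_L\to\Hom_{\mathbb F}(X,Y^*)$ is surjective. So there is a Chebotarev set $\mathcal C$ of primes $q$ for which $\psi\mapsto\langle x,\psi(\sigma_q)\rangle$ cancels the functional on $X$ defined by $(y_v)$. By Poitou--Tate duality, for $q\in\mathcal C$ there is $f_q\in H^1(\Gamma_{F,\Sigma\cup q},Y)$ with restrictions $(y_v)$ and with $f_q(\tau_q)=x$. By our choice of $\Sigma$ there are also classes $\psi_{q,w}\in H^1(\Gamma_{F,\Sigma\cup q},Y^*)$, depending $\mathbb F$-linearly on $w\in Y^*$, with $\psi_{q,w}(\tau_q)=w$.

For another $q'\in\mathcal C$, the reciprocity law for $f_{q'}\cup\psi_{q,w}$ says that $\langle f_{q'}(\sigma_q),w\rangle$ equals $\pm\langle x,\psi_{q,w}(\sigma_{q'})\rangle$ plus a term independent of $q'$. Hence
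\[
\bigl(f_q(\sigma_{q'}),\,f_{q'}(\sigma_q)\bigr)=\Phi_q(\sigma_{q'})+\text{a constant depending on }q,
\]
for a homomorphism $\Phi_q\colon\Gamma_L\to Y^2$ unramified outside $\Sigma\cup q$. The equivariant map $(f_q,\psi_{q,\bullet})\colon\Gamma_L\to Y\oplus\End_{\mathbb F}(Y^*)$ sends $\tau_q$ to $(x,\mathrm{id})$. This element generates the target as a $\Gamma_F$-module, because $Y\not\cong Y^*$. So $\Phi_q$ is surjective on the normal closure of $I_q$. It follows that, for distinct $q_1,\dots,q_m$, the values $\Phi_{q_i}(\sigma_{q'})$ are independent and uniformly distributed as $q'$ varies in $\mathcal C$.

Choose $\mathcal C'\subset\mathcal C$ of positive upper density on which $f_q(\sigma_q)$ takes a constant value $e$, and take $q_1,\dots,q_m\in\mathcal C'$. The set of $q'$ for which the displayed pair differs from $(2e,e/2)$ for every $q=q_i$ has density at most $(1-|Y|^{-2})^m$. For large $m$ it cannot contain $\mathcal C'$. We obtain $q,q'\in\mathcal C'$ for which $f=2f_{q'}-f_q$ vanishes at $\sigma_q$ and at $\sigma_{q'}$.
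\end{proof}

To prove the proposition, add to $S_0$, for each $x\in H$, a prime split in $K$, and prescribe there the unramified homomorphism with Frobenius $x$. This forces surjectivity, since no proper subgroup of $H$ meets every conjugacy class.

Now lift through the $\cE$-chief factors $Y$ of $H$ one at a time. At each step there is no local obstruction, and $\Sha^2(\Gamma_F,Y)=0$ by \eqref{vanish} and duality, so some lift exists. Apply Lemma \ref{doubling}, with $L$ the field cut out by this lift, to obtain the prescribed local behaviour and to remove any unwanted ramification. At a newly ramified prime $q$, the modified lift is trivial on $\sigma_q$. For the later steps we prescribe at $q$ the homomorphism that sends $\sigma_q$ to $1$ and $\tau_q$ to any preimage in $H$ of its current value. This exists because $|H|$ divides $q_q-1$. \qed

\subsection{The second twist}\label{second}
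Fix $(\chi,\rho_1)$ as in Proposition \ref{embed}, and put $r_1=r_0\chi$. Conjugate the $\rho_v$, $v\in S_0$, so that they reduce to $\rho_1|_{\Gamma_v}$. Let $\Sigma_1$ consist of $S_0$ and the other ramified primes.

We define characters $\eta_v\colon\Gamma_v\to\Z/p^a$ for $v\in\Sigma_1$. For $v\in S_0$ put $\eta_v=0$. For $v\notin S_0$ put $\eta_v(\sigma_v)=0$, and choose $\eta_v(\tau_v)$ so that $r_1\lambda(\xi^{\eta_v})$ is of type (I). This is possible because each $\beta\in\cR$ excludes at most $\langle\beta,\lambda\rangle$ values.

\begin{lemma}\label{twist}
Let $Q$ be a finite set of primes outside $\Sigma_1$, empty in Case B, with given characters $\eta_q\colon\Gamma_q\to\Z/p^a$. There are a finite set $\Sigma\supset\Sigma_1\cup Q$ and a character $\eta\colon\Gamma_{F,\Sigma}\to\Z/p^a$, with the given restrictions on $\Sigma_1\cup Q$, such that $r=r_1\lambda(\xi^\eta)$ has the following properties.
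\begin{enumerate}
\item The group $\Gamma^0=\Gamma_K\cap\ker\eta$ surjects onto $H$.
\item At each $v\in\Sigma\setminus(\Sigma_1\cup Q)$, $r$ is of type (F) with constants $(C\theta,\delta)$.
\item At each $v\in\Sigma\setminus Q$, $r|_{\Gamma_v}$ has an extension $\rho_v$ to $P(\cO)$ that reduces to $\rho_1|_{\Gamma_v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
To obtain (1), prescribe in addition that $\eta$ vanish at finitely many primes whose Frobenius elements meet every conjugacy class of $\cE$. Let $\Sigma_2$ be the set of places at which $\eta$ is now prescribed, and put $L=F(\mu_{p^a},\chi)$.

We allow $\eta$ to ramify at further primes $v$ with $q_v\equiv1\bmod p^a$ and $\chi(\sigma_v)=\lambda(\zeta)$. Their Frobenius elements are dense in a coset of $\Gamma_L$. So we can choose finitely many of them such that any $\psi\in H^1(\Gamma_{F,\Sigma_2},\mu_{p^a})$ trivial at all of them lies in $H^1(L/F,\mu_{p^a})$. By Poitou--Tate duality, $\eta$ exists if every such $\psi$ is orthogonal to the prescribed characters. In Case A this holds because $H^1(L/F,\mu_p)=0$. In Case B it holds because the places with $\eta_v\neq0$ split in $L$.

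Part (2) follows from \eqref{generic}, and part (3) from Lemma \ref{param}.
\end{proof}

\section{Auxiliary primes of Kummer type}\label{kummer}

Let $r$, $\Sigma$ and $\Gamma^0$ be as in Lemma \ref{twist}. The following result holds in both cases.

\begin{prop}\label{kumprop}
There is a constant $C_1$ with the following property. Let $C_1\theta\leq t\leq s$. Let $\rho'\colon\Gamma_{F,\Sigma}\to(P/U)(\cO)$ be an extension of $r$, and for $v\in\Sigma$ let $\rho_v\colon\Gamma_v\to P(\cO)$ lift $\rho'|_{\Gamma_v}$. Assume that $\rho'$ and the $\rho_v$ are congruent to $\rho_1$ modulo $p^t$. Then $\rho'$ has a finitely ramified lift $\rho\colon\Gamma_F\to P(\cO)$, congruent to $\rho_1$ modulo $p^{t/2}$, such that $\rho|_{\Gamma_v}$ is $\wh U$-conjugate to $\rho_v$ for all $v\in\Sigma$.
\end{prop}

\begin{proof}
Let $c=C_1\theta/4$, where $C_1$ is to be fixed below, and let $V=\fu/p^{2c}$ with the action $\Ad\rho_1$. This module is killed by $p$. For each simple $\beta$ fix a cocharacter of $Z$ that is orthogonal to $\beta$, and to no element of $\cR$ other than multiples of $\beta$. Let $z_\beta$ be its value at $\zeta$.

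For $\alpha\in\cK$, say that $g\in\Gamma^0$ has \emph{type $\alpha$} if its image in $H$ lies in $\wh N_\alpha z_\alpha$. The action of $r_0(\Gamma_K)$ on $\fn_\alpha(-1)$ has finite image and is trivial modulo $p^2$, so it is trivial. Hence $r(g)$ acts on $\fn_\alpha$ exactly by $\kappa(g)$ when $g$ has type $\alpha$.

Choose a finite quotient of $\Gamma_{F,\Sigma}$ through which $(\chi,\rho_1)$, $\eta$ and all cocycles with values in $V^*$ factor. Choose a finite set $Q'$ of primes outside $\Sigma$, each labelled by an element of $\cK$, such that the $\sigma_q$ with label $\alpha$ represent exactly the images of the elements of type $\alpha$. For $q$ with label $\alpha$, $\Gamma_q$ acts trivially on $\fn_\alpha/p^{2c}\subset V$.

\smallskip
\emph{Step 1: bounding the dual Selmer group.} Let $\psi\in H^1(\Gamma_{F,\Sigma\cup Q'},V^*)$ be orthogonal to the image of $H^1(\Gamma_q,\fn_\alpha/p^{2c})$ for every $q\in Q'$, where $\alpha$ is the label of $q$. We claim that $p^{C\theta}\psi=0$, with $C$ independent of $C_1$. In the proof we may multiply $\psi$ by $p^{C\theta}$ a bounded number of times, and we call this \emph{scaling}.

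The hypothesis says that $\psi(g)$ vanishes on $\fn_\alpha$ for all $g\in\Gamma_q$. The value $\psi(\tau_q)$ is also fixed by $\sigma_q$, and $\fn_\alpha+(\sigma_q-1)V\supset p^{C\theta}V$. So after scaling $\psi$ is unramified at $Q'$, and the choice of $Q'$ gives
\begin{equation}\label{orth}
\psi(g)|_{\fn_\alpha}=0\quad\text{for all $\alpha\in\cK$ and all $g$ of type $\alpha$}.
\end{equation}
This property is shared by all coboundaries. Let $\Gamma^1=\ker(\Gamma^0\to H)$. By \eqref{orth}, the $\Gamma_F$-stable group $\psi(\Gamma^1)$ annihilates every $\fn_\alpha$. By Lemma \ref{generation}(2), $\psi$ vanishes on $\Gamma^1$ after scaling. We may now evaluate $\psi$ on $H$.

The endomorphism $\lambda(\zeta)-1$ of $V^*$ divides $p^{C\theta}$. After scaling and subtracting a coboundary, we may assume $\psi(\lambda(\zeta))=0$. If $x,y\in H$ commute and $\psi(y)=0$, then $(y-1)\psi(x)=0$. So $\psi$ vanishes on $Z[p^b]$ after scaling.

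Next let $x\in\wh N_\gamma$, where $\gamma$ restricts to a simple $\beta$. Then $\psi(x)$ is fixed by $z_\beta$. If $\beta\notin\cK$, no multiple of $\beta$ occurs in $\fu$, so $p^{C\theta}\psi(x)=0$. If $\beta\in\cK$ the same conclusion holds, because $\psi(x)=\psi(xz_\beta)$ vanishes on $\fn_\beta$ by \eqref{orth}. By Lemma \ref{generation}(1), $\psi$ vanishes on $N(\varpi^h)$ after scaling.

Finally, choose a power $\zeta'$ of $\zeta$ with $h\theta\leq\val(\zeta'-1)\leq C\theta$. The preimage in $\Gamma^0$ of $N(\varpi^h)\langle\lambda(\zeta')\rangle$ is normal in $\Gamma_F$, and $\psi$ vanishes on it. So all values of $\psi$ are fixed by $\lambda(\zeta')$, which proves the claim. We take $C_1$ so large that $p^c$ kills all these classes $\psi$.

\smallskip
\emph{Step 2: local lifts at $Q'$.} Let $q$ have label $\alpha$. For any $u,x\in N_\alpha(\cO)$ the formulas
\begin{equation}\label{steinberg}
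\sigma_q\mapsto u\,r(\sigma_q),\qquad\tau_q\mapsto x
\end{equation}
define a homomorphism $\Gamma_q\to P(\cO)$, since $r(\sigma_q)$ acts on the abelian group $N_\alpha$ by $\kappa(\sigma_q)$. Call the $N(p^{t-c})$-conjugates of these homomorphisms \emph{allowed}.

Choose $g\in P(\cO)$ lifting both $\rho'(\sigma_q)$ and $\rho_1(\sigma_q)\bmod p^t$. It lies in $N(p^t)N_\alpha(\cO)r(\sigma_q)$. On each layer other than $\fn_\alpha$, the endomorphism $r(\sigma_q)-1$ divides $p^{C\theta}$. Working layer by layer, we can therefore conjugate $g$ into $N_\alpha(\cO)r(\sigma_q)$ by an element of $N(p^{t-C\theta})$. So, if $C_1$ is large, the unramified homomorphism $\rho_q\colon\sigma_q\mapsto g$ is allowed.

\smallskip
\emph{Step 3: iteration.} Put $J_e=P(\cO)/U(p^e)$. Suppose that for some $e\geq t$ we have a lift $\rho^{(e)}\colon\Gamma_{F,\Sigma\cup Q'}\to J_e$ of $\rho'$, congruent to $\rho_1$ modulo $p^{t-c}$. Suppose also that we have lifts of its local restrictions to $P(\cO)$, which are conjugates of $\rho_v$ at $v\in\Sigma$ and are allowed at $Q'$. For $e=t$ such data are given by $(\rho',\rho_1)$ and Step 2.

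Identify $U(p^{e-c})/U(p^{e+c})$ with $V$. Let $o$ be the obstruction \eqref{obs} to lifting the image of $\rho^{(e)}$ from $J_{e-c}$ to $J_{e+c}$ with the given local lifts. It is the image of the obstruction to lifting $\rho^{(e)}$ from $J_e$ to $J_{e+2c}$ under the map
\[
V\cong U(p^e)/U(p^{e+2c})\longrightarrow U(p^{e-c})/U(p^{e+c})\cong V,
\]
which is multiplication by $p^c$. Thus $o$ vanishes on the classes $\psi$ of Step 1. It is therefore a sum of local pairings with classes in the groups $H^1(\Gamma_q,\fn_\alpha/p^{2c})$. Every such class is realized by changing $u$ and $x$ in \eqref{steinberg} by elements of $N_\alpha(p^{e-c})$.

After these changes the obstruction vanishes. We obtain $\rho^{(e+c)}$, which agrees with $\rho^{(e)}$ in $J_{e-c}$, and we conjugate the local lifts by $U(p^{e-c})$ to match it. The limit of the $\rho^{(e)}$ is the required lift.
\end{proof}

\section{Auxiliary primes of transverse type}\label{transverse}

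In this section we are in Case A, and we choose the set $Q$ of Lemma \ref{twist}. Put $D=M^{\mathrm{der}}$, and let $D_1\subset D(\cO_0)$ be the congruence subgroup of level $\varpi_0^{h+1}$. We record three facts.
\begin{itemize}
\item[(a)] For $m\in D_1Z[p^b]$ there is $g\in\Gamma_{F(\mu_p)}$ with $r_1(g)\equiv m\bmod p^A$ and $\rho_1(g)=m$.
\item[(b)] The $\cO$-span of $D_1$ in $\End(\fn_\beta)$ contains $p^{C\epsilon}\End(\fn_\beta)$.
\item[(c)] For each root $\gamma$ in $N$ there is $m_\gamma\in(T\cap D_1)Z[p^b]$ with $\gamma(m_\gamma)=1$ and with $\val(\gamma'(m_\gamma)-1)\leq C\epsilon$ for all roots $\gamma'\neq\pm\gamma$ of $G$.
\end{itemize}
For (a), consider the preimage under $r_0$ of the first congruence subgroup of $D(\cO_0)$. The $(h+1)$st term of its lower central series is killed by $\br$ and $\kappa$. It maps onto $D_1$, because the Lie algebra of $D$ is perfect modulo $p$. Now use the surjectivity of $\Gamma_K\to H$.

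For (b), note that $\fn_\beta$ is absolutely irreducible modulo $p$ under the Lie algebra of $D$, by \cite{ABS} and the size of $p$. Each root vector of $D$ is congruent modulo $\varpi_0$ to $(d-1)/\varpi_0^{h+1}$ for some $d\in D_1$. Apply Burnside's theorem and Nakayama's lemma.

For (c), take a cocharacter in $X_*(T\cap D)\oplus X_*(Z)$ that is orthogonal to $\pm\gamma$ and to no other root. Evaluate it at a power $\zeta'$ of $\zeta_0$ with $(h+1)\epsilon\leq\val(\zeta'-1)\leq C\epsilon$.

Fix $\beta\in\cR$ not occurring in $\fu$, and put $W=r_1(\fn_\beta)$ and $W_n=W/\varpi^n$. We always assume $n\val\varpi\leq s$. Classes that factor through $\cE$ cannot be detected by our auxiliary primes, so we first show that there are few of them.

\begin{lemma}\label{inflated}
There is $C_2$, independent of $n$, such that $p^{C_2\epsilon}H^1(\cE,W_n)$ is cyclic if $\beta$ is simple, and is zero otherwise.
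\end{lemma}

\begin{proof}
A class restricts to an equivariant homomorphism $f\colon\wh N\to W_n$. If $f=0$ the class is killed by $p^{C\theta}$, because $\lambda(\zeta)$ is central in $\cE/\wh N$. So it suffices to study $f$. Scaling now means multiplication by $p^{C\epsilon}$.

Choose a power $z$ of $\lambda(\zeta)$ that is trivial modulo $\varpi^h$ and has $\val(\beta(z)-1)\leq C\theta$. We have $(\beta(z)-1)f(u)=f([z,u])$. By Lemma \ref{generation}(1), after scaling $f$ factors through the level one coordinates. Its value on $\wh N_\gamma$ is fixed by $m_\gamma$. By (a) and (c), after scaling again $f$ maps $\wh N_\gamma$ into the $\gamma$-line of $W_n$ if $\gamma$ restricts to $\beta$, and to zero otherwise. This settles the case where $\beta$ is not simple.

Let $\beta$ be simple. Then $\dim W>1$, so some root $\gamma$ in $W$ is non-trivial on $T\cap D$. The additive map $\varpi\cO\to\cO/\varpi^n$ that $f$ induces on the $\gamma$-line commutes with multiplication by $\zeta$ and by $1+\varpi_0^{h+1}\cO_0$. By \eqref{almost}, after scaling it is multiplication by a scalar. The $\fn_\beta$-coordinate of $\rho_1$ is itself a cocycle on $\cE$. Subtracting a multiple of it, we may assume that $f$ vanishes on $\wh N_\gamma$. By (a) and (b), $f$ then vanishes on $p^{C\epsilon}\fn_\beta$. Since $f$ commutes with $\Z_p[\zeta]$, one more scaling kills it.
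\end{proof}

\begin{prop}\label{transprop}
There are a constant $C_3$, a finite set $Q$ and characters $\eta_q$, $q\in Q$, such that the following hold for $r$ and $\Sigma$ as in Lemma \ref{twist}.
\begin{enumerate}
\item For $q\in Q$, $r|_{\Gamma_q}$ is of type (R) with constant $C\epsilon$, and it reduces to $\rho_1|_{\Gamma_q}$.
\item For every $\beta$ not occurring in $\fu$, the group $\Sha^2_\Sigma(r(\fn_\beta))$ is killed by $p^{C_3\epsilon}$.
\end{enumerate}
\end{prop}

\begin{proof}
Define $n$ by $(\varpi^n)=(p^{C_3\epsilon})$, where $C_3$ is large compared with the other constants in the proof. We choose the primes of $Q$ one at a time. Let $\Sigma'$ consist of $\Sigma_1$ and the primes chosen so far.

For $v\in\Sigma'$, let $W^v$ be the lattice $\fn_\beta$ with the action of $r_1\lambda(\xi^{\eta_v})$. It agrees with $W$ modulo $p^\delta$. For $i\leq n$ let $\cL_v\subset H^1(\Gamma_v,W_i)$ be the image of $H^1(\Gamma_v,W^v)$. Let $\Sel_i$ and $\Sel_i^*$ be the resulting Selmer and dual Selmer groups, with the unramified condition outside $\Sigma'$.

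\smallskip
\emph{Step 1: comparing the two groups.} For finite $v\in\Sigma'$ the group $H^2(\Gamma_v,W^v)$ is finite. So $|\cL_v|/|H^0(\Gamma_v,W_i)|$ is $|W_i|^{[F_v:\Q_p]}$ if $v\mid p$, and is $1$ otherwise. By (A2), $H^0(\Gamma_F,W_i^*)=0$. The Greenberg--Wiles formula gives
\[
|\Sel_i|=|\Sel_i^*|\cdot|H^0(\Gamma_F,W_i)|\cdot|\cO/\varpi^i|^d,\qquad d=\sum_{v\mid\infty}\operatorname{rank}W^{c_v=-1},
\]
where $c_v$ is a complex conjugation at $v$. If $\beta$ is simple then $d\geq1$. Indeed, some simple factor of $D$ acts non-trivially on $W$, and by oddness $c_v$ does not centralize that factor.

Let $X_i$ be the image of $\Sel_i$ in $H^1(\Gamma_F,W\otimes E/\cO)$. The kernel of the map from $H^1(\Gamma_F,W_i)$ to this group has order $|H^0(\Gamma_F,W_i)|$. It consists of cocycles $g\mapsto(g-1)w$ with $w\in p^{-C\theta}W$. These lie in $\Sel_i$, because $W^v\equiv W\bmod p^\delta$. Hence $|X_i|=|\Sel_i^*|\cdot|\cO/\varpi^i|^d$.

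Since $\cL_v$ is the kernel of the boundary map to $H^2(\Gamma_v,W^v)$, the local conditions for $W_i$ are the preimages of those for $W_n$. Thus $X_i=X_n[\varpi^i]$. The dual conditions say that a class dies in $H^1(\Gamma_v,(W^v)^*)$, so likewise $\Sel_i^*=\Sel_n^*[\varpi^i]$. Comparing $i=n$ with $i=n-1$ yields
\begin{equation}\label{count}
\dim\varpi^{n-1}\Sel_n\ \geq\ d+\dim\varpi^{n-1}\Sel_n^*.
\end{equation}

\smallskip
\emph{Step 2: choosing a prime.} Suppose that, for some $\beta$, there is $\psi\in\Sel_n^*$ with $\varpi^{n-1}\psi\neq0$. Let $\Gamma'$ be the kernel of $\Gamma_F\to\cE$. By \eqref{vanish}, $\psi(\Gamma')\not\subset\varpi W_n^*$. There is also $\phi\in\Sel_n$ with $\phi(\Gamma')\not\subset\varpi p^{C_2\epsilon}W_n$. Otherwise $\varpi^{n-1}\Sel_n$ would lie in $p^{C_2\epsilon}H^1(\cE,W_n)$, contradicting \eqref{count} and Lemma \ref{inflated}.

Fix a root $\gamma$ in $W$. By (a) and (b), each of $\phi(\Gamma')$ and $\psi(\Gamma')$ contains an element whose $\gamma$-coordinate has valuation at most $C\epsilon$. Let $g$ be the element given by (a) for $m_\gamma$. A group is not the union of two cosets of subgroups of index at least $3$. So there is $\sigma\in\Gamma'g$ for which the $\gamma$-coordinates of both $\phi(\sigma)$ and $\psi(\sigma)$ have valuation at most $C\epsilon$.

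Choose $q\notin\Sigma'$ such that $\sigma_q$ has the same images as $\sigma$ in $\cE$ and under $\phi$ and $\psi$. Put $\eta_q(\sigma_q)=0$ and $\eta_q(\tau_q)=1$. By (c) and Hensel's lemma, $r_1(\sigma_q)$ is $M(p)$-conjugate to an element of $T(\cO)$ congruent to $m_\gamma$ modulo $p^2$. So (1) holds at $q$.

\smallskip
\emph{Step 3: the effect of adding $q$.} The condition $\cL_q$ consists of the reductions of the integral cocycles $g\mapsto(g-1)w$ with $w\in W^q[1/p]$. On a root line other than that of $\gamma$, these are exactly the unramified classes, since $\delta-C\epsilon\geq C_3\epsilon$. In particular the Selmer groups of the other $\fn_{\beta'}$ do not change. On the $\gamma$-line, they are the homomorphisms that vanish on $\sigma_q$.

Let $R$ be the dual Selmer group for the intersection of the old and new conditions. It contains both the old and the new $\Sel_n^*$. By Poitou--Tate duality, the index of the old group in $R$ is the order of the cokernel of the map $\Sel_n\to\cO/\varpi^n$ given by the $\gamma$-coordinate at $\sigma_q$. Because of $\phi$, this is at most $|\cO/p^{C\epsilon}|$. Because of $\psi$, the index of the new group in $R$ is at least $|\cO/p^{(C_3-C)\epsilon}|$. So $|\Sel_n^*|$ strictly decreases.

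After finitely many steps, $\varpi^{n-1}\Sel_n^*=0$ for every $\beta$ under consideration. Apply Lemma \ref{twist}. At its additional primes, which are of type (F), the condition $\cL_v$ is again the unramified one. Hence $\Sel_n^*=\Sha^1_\Sigma(r(\fn_\beta)^*)[\varpi^n]$. It follows that $\varpi^{n-1}$ kills $\Sha^1_\Sigma(r(\fn_\beta)^*)$, and (2) follows by duality.
\end{proof}

\section{Completion of the argument}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
In Case B, apply Lemma \ref{twist} with $Q=\emptyset$. Then apply Proposition \ref{kumprop} with $\rho'=r$ and $t=s$. Since both twists are trivial at $S$, we obtain a finitely ramified lift $\rho$ with the prescribed local restrictions.

In Case A, take $r$ and $\Sigma$ from Proposition \ref{transprop}, and put $\rho_q=r|_{\Gamma_q}$ for $q\in Q$. We extend $r$ to $P/U$ one layer at a time. Suppose we have an extension $\rho'\colon\Gamma_{F,\Sigma}\to(P/N^i)(\cO)$, and lifts $\rho_v$ of its restrictions to $P(\cO)$, all congruent to $\rho_1$ modulo $p^t$. Let $\fn_\beta$ be the next layer.

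The obstruction to lifting $\rho'$ to $P/N^{i+1}$ while keeping this congruence lies in $H^2(\Gamma_{F,\Sigma},p^tr(\fn_\beta))$. The $\rho_v$ show that it is locally trivial. By Proposition \ref{transprop}(2) it dies in $H^2(\Gamma_{F,\Sigma},p^{t-C_3\epsilon}r(\fn_\beta))$. So there is a lift congruent to $\rho_1$ modulo $p^{t-C_3\epsilon}$. Lemma \ref{extend} and (A3) provide new local lifts, at a further cost of $C\epsilon$ in precision. The real places cause no difficulty, as $p$ is odd.

We start from $t=s=\delta/2$, and $\epsilon$ is small. So we reach $P/U$ with $t\geq s/2$, and Proposition \ref{kumprop} gives $\rho$.

In both cases $r$ is de Rham above $p$ with positive weights on $\fn$. By Lemma \ref{dR}, $\rho$ is geometric.

It remains to consider the Zariski closure $J$ of the image of $\rho$. Its projection $J_M$ to $M$ is reductive, and contains $M^{\mathrm{der}}$ in Case A. Suppose that $J\not\supset N$. Then the quotient $Y$ of $(N/[N,N])(E)$ by the image of $J\cap N$ is non-zero. Let $Y_\cO\subset Y$ be the image of $N(\cO)$.

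The $Y_\cO$-valued cocycle defined by $\rho$ comes from an algebraic cocycle of $J_M$. So it has the form $g\mapsto(r(g)-1)y$ with $y\in Y$. Evaluating at an element of $\Gamma^0$ with $\chi(g)=\lambda(\zeta)$ shows that $y\in p^{-C\theta}Y_\cO$. The cocycle is therefore divisible by $p$ on $\Gamma^0\cap\ker\chi$. But $\rho\equiv\rho_1\bmod p^{s/4}$, so by Lemma \ref{twist}(1) its values on this group fill out $\varpi Y_\cO/p^{s/4}Y_\cO\neq0$. This is a contradiction.
\end{proof}

\section{Examples}

\subsection{Extensions of Artin representations}
The local hypothesis of Theorem \ref{thmB} often holds automatically.

\begin{cor}\label{tame}
Let $F$, $G$, $P$ and $p$ be as in Theorem \ref{thmB}, with $p$ odd and with $G$ having connected centre. Let $\br\colon\Gamma_F\to P(k)$ be continuous, and assume that $\bar r$ has image of order prime to $p$, as it does when $P$ is a Borel subgroup. Suppose that $H^2(\Gamma_v,\bar r([\fn,\fn]))=0$ whenever $v\mid p$ or $p$ divides $|\br(I_v)|$. Then $\br$ has a geometric lift.
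\end{cor}

\begin{proof}
Choose $\omega$ as in Theorem \ref{thmB}, and let $r_{\mathrm{fin}}$ be a lift of $\bar r\cdot(\omega\circ\bar\kappa)^{-1}$ with image of order prime to $p$. At the places named in the statement, $H^2(\Gamma_v,r_0(\fn_\alpha))$ is torsion-free for simple $\alpha$, so the classes in the simple layers lift. The other layers are unobstructed by hypothesis. At any other place, $\br$ and $r_0$ factor through a quotient of $\Gamma_v$ of $p$-cohomological dimension at most one, so a local lift exists there too.
\end{proof}

\subsection{Extensions of an odd representation}

\begin{eg}
Let $p$ be large, let $\bar r_\Delta$ be the mod $p$ representation of the cusp form of level one and weight $12$, and let $\bar W=\bar r_\Delta\otimes\bar\kappa^j$. Assume that $2j+10\not\equiv0\bmod(p-1)$ and that $H^2(\Gamma_{\Q_p},\bar W)=0$. This excludes at most four values of $j$ modulo $p-1$.

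Let $\br\colon\Gamma_\Q\to\GL_3(k)$ be an extension of $k$ by $\bar W$. Suppose that at each ramified prime $q\neq p$ we have $q\equiv1\bmod p$, and that $1$ is a simple eigenvalue of $\sigma_q$ on $\bar W$. By the Greenberg--Wiles formula, these extensions form an infinite-dimensional space. None of them is odd, and all of them have geometric lifts.

Indeed, (A1) and (A2) hold because the image of $\Gamma_\Q$ on $\bar W$ contains $\mathrm{SL}_2(\Fp)$, and (A3) is empty. For (A4), take $\nu$ and the lift at $p$ from the $j$th twist of the $p$-adic representation of $\Delta$. At $q$, the extension class is a homomorphism $x\colon\Gamma_q\to k$ with $x(\tau_q)\neq0$. Lift the trivial summand of $\bar W|_{\Gamma_q}$ to the character $\psi$ with $\psi(\tau_q)=\xi$ and $\psi(\sigma_q)=1+(\xi-1)y$, where $y$ lifts $x(\sigma_q)/x(\tau_q)$. Lift the other summand so as to obtain the required determinant. Then $H^2$ is finite, and a multiple of the cocycle $(\psi-1)/(\xi-1)$ lifts $x$.
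\end{eg}

\subsection{An obstruction}
Finally we show that the local hypothesis of Corollary \ref{tame} cannot be omitted if the lift is to take values in $P$.

\begin{prop}\label{counter}
For $p\geq7$ there is an upper triangular $\br\colon\Gamma_\Q\to\GL_3(\Fp)$, trivial on complex conjugation, with no lift whose irreducible constituents are all Tate twists of Artin representations. In particular, $\br$ has no triangular geometric lift.
\end{prop}

\begin{proof}
Choose even characters $\chi_1,\chi_2\colon\Gamma_\Q\to\Fp^\times$ such that $(\bar\kappa,\chi_1,\chi_2)$ is surjective, and put $\chi_3=1$. Let $B$ be the set of primes at which $\bar\kappa$ or some $\chi_i$ ramifies. Say that $q\notin B$ has \emph{kind $(i,j)$} if $q\not\equiv1\bmod p$, the three values $\chi_l(\sigma_q)$ are distinct, and $(i,j)$ is the only pair with $\chi_i(\sigma_q)=q\chi_j(\sigma_q)$. There are infinitely many primes of each kind.

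By the Greenberg--Wiles formula, for $i<j$ there are classes $x_{ij}\in H^1(\Gamma_\Q,\chi_i/\chi_j)$ that are trivial at $B$ and whose ramified primes form a non-empty set of primes of kind $(i,j)$. We may require this set to avoid any given finite set. The product $x_{12}\cup x_{23}$ is locally trivial everywhere. Hence it is trivial, as $\Sha^2$ of a character vanishes. So there is a triangular $\br$ with these characters and with superdiagonal classes $x_{12}$ and $x_{23}$. Adding a suitable $x_{13}$ to the corner entry, we may assume that $\br$ is ramified at primes of all three kinds.

Let $\rho$ be any lift, and let $q$ be a ramified prime of kind $(i,j)$. The local cohomology of every root space other than the $(i,j)$th vanishes. So $\rho|_{\Gamma_q}$ can be conjugated into the product of the diagonal torus and the $(i,j)$th root group. Its diagonal characters are unramified, and $\rho(\tau_q)\neq1$. Hence the $i$th and $j$th eigenvalues of $\rho(\sigma_q)$ have ratio exactly $q$.

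Suppose that the constituent of $\rho$ whose reduction contains $\chi_i$ is an Artin representation twisted by $\kappa^{m_i}$. Then $m_1-m_2=m_2-m_3=m_1-m_3=1$, which is impossible.
\end{proof}

The Fontaine--Mazur conjecture and Hodge symmetry predict that an irreducible geometric representation of $\Gamma_\Q$ on which complex conjugation is trivial is a Tate twist of an Artin representation. Granting this, the representation of Proposition \ref{counter} has no geometric lift, and Question \ref{question} has a negative answer in the absence of local hypotheses.

\end{document}
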